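\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Microwave inversion of the Rydberg states of electrons on helium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that one continuous microwave tone can hold most of the
electrons on superfluid helium in the first excited Rydberg state, well beyond
the saturation limit of 0.5. The tone is tuned above resonance in a strong
perpendicular magnetic field, and ripplons carry away the excess energy. The
pumping and decay rates are obtained in closed form, with no fitted parameters.
At 11.4 T and 10 mK, the Rabi frequency of 260 MHz for which an excited
fraction of 0.49 was reported gives a stationary fraction of 0.87. In the limit
of slow decay, we prove that the inversion survives to all orders in the
one-ripplon coupling within the lowest Landau level.
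\end{abstract}

\maketitle

An electron above liquid helium is bound between a barrier $U_0\approx1$ eV at
the surface and the image potential $-\Lambda/z$. Its vertical motion has the
Rydberg spectrum $E_m=-R_{\mathrm e}/m^2$, with
$R_{\mathrm e}=\hbar^2/2m_{\mathrm e}a^2$ and a Bohr radius $a=7.6$ nm, and a
holding field $E_z$ tunes the transition frequency $\omega_{12}$ \cite{Grimes}.
The two lowest states were proposed as a qubit by Platzman and Dykman
\cite{PD}. Collin \textit{et al.} \cite{Collin} drove this transition at Rabi
frequencies up to $\Omega/2\pi=260$ MHz and inferred an excited fraction
$\rho_2=0.49$, against a limit of 0.5. It was later found that, in zero
magnetic field, the microwaves heat the electrons and spread them over many
levels \cite{Hot}. Landau quantization can prevent this \cite{Dahm}, and
Konstantinov and Kono \cite{KK} used it to observe saturation with
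$\rho_2\approx\rho_1\approx1/2$. Kawakami \textit{et al.} \cite{Kawakami}
measured relaxation times near 1 $\mu$s on $^3$He, consistent with the emission
of pairs of ripplons \cite{Monarkha}. An inverted population would provide
tunable millimeter-wave gain, a prospect raised in Ref.~\cite{Yunusova}, but we
know of no measurement or calculation that gives a stationary $\rho_2>1/2$ for
the driven $1\to2$ transition.

In other systems, a detuned drive can produce inversion through relaxation
between dressed states. This mechanism is well established for quantum dots
coupled to phonons, in theory \cite{Stace,Glassl,Das} and in experiment
\cite{Quilter}, and we take it from that work. On helium, ripplon sidebands
have been calculated for the linear spectra of trapped electrons
\cite{DPS,DP25}. The ripplons which normally couple to an electron have
energies of only a few millikelvin, however, and theories of saturation treat
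one-ripplon scattering as elastic.

Here we show that a strong magnetic field makes the mechanism work for an
untrapped electron sheet. The field contracts the electron until it couples to
ripplons with energies above $k_BT$, and it leaves only one level into which
the excited state can decay. We calculate the ripplon rate that drives the
inversion and find it to be 360 times the decay rate. This raises the
stationary excited fraction to $\rho_2=0.87$, so that $\rho_2/\rho_1\approx7$,
at the Rabi frequency already reported in Ref.~\cite{Collin}. All our results
are analytical predictions.

We first note that neither of the standard descriptions can give such a result.
In the Bloch equations, with half-width $\gamma$ and lifetime $\tau$, the Bloch
vector $\mathbf s$ obeys
\begin{equation}
\frac12\frac{\mathrm d|\mathbf s|^2}{\mathrm dt}
=-\gamma s_\perp^2-\frac{s_z(1+s_z)}{\tau},\qquad s_z=2\rho_2-1,
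\end{equation}
for any time dependence of the drive. A long-time average gives
$\overline{s_z}=-\overline{s_z^2}-\gamma\tau\overline{s_\perp^2}\le0$. In the
hot-electron rate equations \cite{Hot,Kawakami}, the microwaves supply a net
flux $J=r(\rho_1-\rho_2)$, with $r\geq0$, and the scattering rates obey
detailed balance at an electron temperature $T_{\mathrm e}$. With
$x_m=\rho_m\exp(E_m/k_BT_{\mathrm e})$, the scattering flux from $m$ to $m'$ is
$C_{mm'}(x_m-x_{m'})$, where $C$ is symmetric and non-negative. Multiplying the
stationary equations by $x_m$ and summing gives
$J(x_2-x_1)=\frac12\sum C_{mm'}(x_m-x_{m'})^2\ge0$. This excludes
$\rho_2>\rho_1$, for which $J<0$ and $x_2>x_1$.

Consider now dilute electrons on pure $^4$He in a perpendicular field $B$, with
a cyclotron frequency $\omega_c>\omega_{12}$ and a magnetic length
$\ell=(\hbar/eB)^{1/2}$. The electrons stay in the lowest Landau level.
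Vertically polarized microwaves of frequency $\omega=\omega_{12}+\delta$ have a
Rabi frequency $\Omega=eE_{\mathrm{RF}}z_{12}/\hbar$. In the rotating frame,
\begin{align}
H={}&-\hbar\delta|2\rangle\langle2|
+\frac{\hbar\Omega}{2}\left(|1\rangle\langle2|+|2\rangle\langle1|\right)
\nonumber\\
&+\sum_{\mathbf q}\hbar\omega_qb_{\mathbf q}^\dagger b_{\mathbf q}
+\sum_{m=1,2}|m\rangle\langle m|X_m,\label{H}\\
X_m={}&\sum_{\mathbf q}V_m(q)Q_q\,e^{-q^2\ell^2/4}e^{i\mathbf q\cdot\mathbf R}
(b_{\mathbf q}+b_{-\mathbf q}^\dagger).\nonumber
\end{align}
Here $\mathbf R$ is the guiding center, $\omega_q^2=\sigma q^3/\varrho$ and
$Q_q^2=\hbar q/2\varrho\omega_qS$, for a surface of area $S$. We take
$\sigma=3.75\times10^{-4}$ N/m for the surface tension and $\varrho=145$
kg/m$^3$ for the density. The diagonal elements of the standard one-ripplon
coupling \cite{DPS} are
\begin{equation}
V_m(q)=F_m-\Lambda q\,\langle m|K_1(qz)/z|m\rangle,\label{V}
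\end{equation}
where $K_1$ is a modified Bessel function and
\begin{equation}
F_m=eE_z+\Lambda\langle m|z^{-2}|m\rangle
=\frac{\hbar^2}{2m_{\mathrm e}}\Psi_m'(0)^2
\end{equation}
is the force of the electron on the surface. The kinematic part of the coupling
is proportional to $p_z$ and has no diagonal elements. A single ripplon cannot
take up the energy $\hbar\omega_{12}$, because its momentum would far exceed
$\hbar/\ell$. The decay $2\to1$ therefore needs two ripplons, and we add it as
a rate $1/\tau$, calculated below.

The first line of Eq.~(\ref{H}) has the eigenstates
\begin{equation}
|+\rangle=c|1\rangle+s|2\rangle,\qquad|-\rangle=-s|1\rangle+c|2\rangle,
\end{equation}
split by $\Omega_R=(\delta^2+\Omega^2)^{1/2}$. Here $c=\cos(\theta/2)$,
$s=\sin(\theta/2)$ and $\cos\theta=\delta/\Omega_R$. For $\delta>0$ the lower
state $|-\rangle$ is mainly the excited Rydberg state, so cooling in the
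rotating frame inverts the population. The ripplons connect the two states
through $sc(X_2-X_1)$. Since $e^{i\mathbf q\cdot\mathbf R}$ is unitary, the sum
over final guiding-center states gives unity for every initial state. The
golden rule then gives a spontaneous rate $s^2c^2K$, with
\begin{equation*}
K=\frac{2\pi}{\hbar^2}\sum_{\mathbf q}Q_q^2(V_1-V_2)^2e^{-q^2\ell^2/2}\,
\delta(\Omega_R-\omega_q).
\end{equation*}
Using $\mathrm d\omega_q/\mathrm dq=3\omega_q/2q$ and
$q^3/\varrho\omega_q^2=1/\sigma$, we find
\begin{equation}
K=\frac{[V_1(q)-V_2(q)]^2}{3\hbar\sigma}\,e^{-q^2\ell^2/2},
\qquad\omega_q=\Omega_R.\label{K}
\end{equation}

The decay operator $|1\rangle\langle2|$ has elements $-s^2$ and $c^2$ between
the dressed states. The total rates are therefore
\begin{align}
w_{+\to-}&=s^2c^2K(\bar n+1)+s^4/\tau,\nonumber\\
w_{-\to+}&=s^2c^2K\bar n+c^4/\tau,\label{rates}
\end{align}
where $\bar n=[\exp(\hbar\Omega_R/k_BT)-1]^{-1}$. Both rates will be far
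smaller than $\Omega_R$, so the populations $p_\pm$ decouple from the
coherences, as in Refs.~\cite{Stace,Das}. In the steady state,
\begin{equation}
p_--p_+=\frac{K\tau\sin^2\theta-4\cos\theta}
{K\tau(2\bar n+1)\sin^2\theta+2(1+\cos^2\theta)},
\end{equation}
and $\rho_2=\frac12[1+(p_--p_+)\cos\theta]$. Defining
$\gamma=1/2\tau+K(2\bar n+1)/4$, we obtain
\begin{equation}
\rho_2=\frac{\frac12\tau\Omega^2}{\delta^2+\gamma\tau\Omega^2}
\left(\gamma+\frac{K\delta}{4\Omega_R}\right).\label{rho}
\end{equation}
The first term is the saturation law of Ref.~\cite{Collin} for
$\gamma\ll\Omega_R$. The second is odd in the detuning and comes from the
excess of ripplon emission over absorption. It makes $\rho_2>1/2$ precisely
when
\begin{equation}
0<\delta<K\tau\Omega^2/4\Omega_R.\label{window}
\end{equation}
The temperature affects the size of the inversion but does not enter this
condition. For $K\tau\gg1$ and small $\theta$ and $\bar n$,
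\begin{equation}
1-\rho_2\simeq\bar n+\frac{\theta^2}{4}+\frac{4}{K\tau\theta^2},\label{error}
\end{equation}
which has the minimum $\bar n+2(K\tau)^{-1/2}$. A large inversion thus needs
$K\tau\gg1$ at a ripplon energy above $k_BT$. The Gaussian factor in
Eq.~(\ref{K}) allows both only if $\ell$ is small.

The coupling can be evaluated in closed form for a weak holding field. We
measure lengths in units of $a$, energies in $2R_{\mathrm e}$ and forces in
$F_0=2R_{\mathrm e}/a=2.78\times10^{-14}$ N, and write $k=qa$, $v_m=V_m/F_0$
and $\eta=eE_z/F_0$. To first order in $\eta$, the normalized states are
\begin{align}
\Psi_1&=2ze^{-z}\left[1+\tfrac12\eta(3-z^2)\right],\\
\Psi_2&=\frac{ze^{-z/2}}{\sqrt2}
\left[(1+24\eta)\left(1-\tfrac z2\right)
-\eta\left(2z^2-\tfrac{z^3}{2}\right)\right],\nonumber
\end{align}
as substitution in the Schr\"odinger equation confirms. Their energies are
$-\frac12+\frac32\eta$ and $-\frac18+6\eta$, and the forces are $F_1=2+6\eta$
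and $F_2=\frac14+12\eta$. With
$I_j=\int_0^\infty kz^{j+1}K_1(kz)e^{-bz}\mathrm dz$, Eq.~(\ref{V}) becomes
\begin{align}
v_1={}&(1+3\eta)(2-4I_0)+4\eta I_2&&(b=2),\nonumber\\
v_2={}&(1+48\eta)\left(\tfrac14-\tfrac12I_0+\tfrac12I_1-\tfrac18I_2\right)
\nonumber\\
&+\eta\left(2I_2-\tfrac32I_3+\tfrac14I_4\right)&&(b=1).\label{v}
\end{align}
Differentiating the Laplace transform of $K_0(kz)$ with respect to $k$ gives
\begin{equation}
I_0=\frac{1}{k^2-b^2}\left[\frac{k^2\arccos(b/k)}{\sqrt{k^2-b^2}}-b\right],
\end{equation}
continued analytically to $k\le b$. The function $y=kzK_1(kz)$ obeys
$zy''-y'=k^2zy$ with $y(0)=1$, so integration by parts gives
\begin{equation}
(k^2-b^2)I_{j+1}=j(j+2)I_{j-1}-(2j+3)bI_j+2\delta_{j0}.
\end{equation}

We next calculate the lifetime in the same magnetic field. A surface
displacement $\xi$ changes the barrier by
$U_0[\xi\delta(z)-\frac12\xi^2\delta'(z)]$. Inside the liquid
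$\Psi_m\propto e^{\kappa z}$, with $\hbar^2\kappa^2=2m_{\mathrm e}U_0$, and
force balance gives $U_0\Psi_m(0)^2=F_m$. The quadratic term then has the
matrix element $\kappa(F_1F_2)^{1/2}\xi^2$. This is the coupling of Monarkha
\textit{et al.} \cite{Monarkha}, which accounts for the data of
Ref.~\cite{Kawakami}. The two ripplons have nearly opposite wave vectors of
magnitude $q_*\gg1/\ell$, where $2\omega_{q_*}=\omega_{12}$. The sum over their
total wave vector $\mathbf p$ is
$\sum_{\mathbf p}e^{-p^2\ell^2/2}=S/2\pi\ell^2$. Each pair occurs twice in
$\xi^2$, so
\begin{align}
\frac1\tau&=\frac{4\pi\kappa^2F_1F_2}{\hbar^2}\frac{S}{2\pi\ell^2}
\sum_{\mathbf q}Q_q^4\,\delta(\omega_{12}-2\omega_q)\nonumber\\
&=\frac{\omega_{12}F_1F_2}{24\pi\sigma^2\ell^2}
\left(\frac{\kappa}{q_*}\right)^2.\label{tau}
\end{align}

Equation (\ref{tau}) probably overestimates the decay. For an infinite barrier,
the linear coupling taken to second order is known to cancel much of the direct
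amplitude \cite{Schuster,Lamb}. For our finite barrier, the intermediate
electron has an in-plane energy
$\hbar^2q_*^2/2m_{\mathrm e}\gg\hbar\omega_c,R_{\mathrm e}$. Its vertical Green
function at the step is
$G=(2m_{\mathrm e}/\hbar^2)/[q_*+(q_*^2+\kappa^2)^{1/2}]$, and it adds
$-U_0G(F_1F_2)^{1/2}\xi^2$ to the matrix element. In Eq.~(\ref{tau}) this
amounts to
\begin{equation}
\kappa\to\kappa+q_*-(\kappa^2+q_*^2)^{1/2}.\label{kappa}
\end{equation}
This omits image-force terms of order $a^{-1}\ln(q_*a)$ and the finite width of
the surface. We therefore base our main result on the larger, uncorrected rate.

As an operating point we take $\ell=a$, or $B=11.4$ T, and $\eta=0.005$, or
$E_z=0.87$ kV/m. Then $\omega_c/2\pi=319$ GHz and $\omega_{12}/2\pi=127$ GHz
\cite{Note}. The forces are $F_1=2.03F_0$ and $F_2=0.31F_0$, while $q_*a=30.0$
and $\kappa a=38.9$. Equation (\ref{tau}) gives $\tau=0.94$ $\mu$s, which
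Eq.~(\ref{kappa}) would lengthen to 3.6 $\mu$s. The ripplon scales are
\begin{align}
\omega_a&=(\sigma/\varrho a^3)^{1/2}=2\pi\times386\ \mathrm{MHz},\nonumber\\
K_a&=F_0^2/3\hbar\sigma=6.52\times10^9\ \mathrm s^{-1},
\end{align}
in terms of which $\Omega_R=\omega_ak^{3/2}$ and
$K=K_a(v_1-v_2)^2e^{-k^2/2}$.

We choose $\Omega/2\pi=260$ MHz and $\delta/2\pi=737$ MHz, so that $k=1.6$ and
$\hbar\Omega_R/k_B=37.5$ mK. For $b=2$ the integrals are $I_0=0.3620$ and
$I_2=0.0754$. For $b=1$, $I_0$ to $I_4$ are 0.5358, 0.2517, 0.2235, 0.2882 and
0.4859. Equation (\ref{v}) gives $v_1=0.562$ and $v_2=0.100$, and hence
\begin{equation}
K=3.87\times10^8\ \mathrm s^{-1},\qquad K\tau=362.
\end{equation}
At 10 mK we have $\gamma\tau=95.4$, $K\tau\delta/4\Omega_R=85.3$ and
$\delta^2/\Omega^2=8.04$. Equation (\ref{rho}) then gives our main result,
\begin{equation}
\rho_2=\frac{95.4+85.3}{2\,(8.04+95.4)}=0.87.\label{main}
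\end{equation}
From Eq.~(\ref{rates}), this state is approached with a time constant of 80 ns.
Table \ref{table1} shows the temperature dependence.

\begin{table}[t]
\caption{Stationary excited fraction at 11.4 T, for $\Omega/2\pi=260$ MHz and
$\delta/2\pi=737$ MHz. The saturation column keeps only the first term of
Eq.~(\ref{rho}), with $\tau=0.94$ $\mu$s. The last two columns keep both
terms.}
\label{table1}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$T$ (mK)&$2\bar n+1$&Saturation&$\tau=0.94$ $\mu$s&$\tau=3.6$ $\mu$s\\
\hline
10&1.048&0.46&0.87&0.93\\
20&1.362&0.47&0.79&0.83\\
50&2.789&0.48&0.65&0.66
\end{tabular}
\end{ruledtabular}
\end{table}

No fine tuning of the frequency is needed. At $\delta/2\pi=1.06$ GHz, where
$k=2$ and $v_1-v_2=0.563$, we still find $\rho_2=0.78$ at 10 mK. The
inhomogeneous width of 50 MHz in Ref.~\cite{Collin} is small on this scale. The
least certain input is $\tau$, which has not been measured at this field, and
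other channels such as bulk phonons \cite{DPS} would add to $1/\tau$. Halving
$K\tau$ lowers Eq.~(\ref{main}) to 0.81. Even a tenfold reduction leaves
$\rho_2=0.75$, if the drive is changed to $\Omega=\delta=2\pi\times553$ MHz.

The Landau level is degenerate, so the use of perturbation theory needs to be
checked. Besides causing transitions, the ripplons modulate the transition
frequency, and the recoil of $\mathbf R$ prevents the shifts of the two states
from cancelling. The size of the modulation is set by the larger shift,
$W^2=\langle X_1^2\rangle/\hbar^2$. From $0\le1-xK_1(x)\le0.4x$ and
$\langle a/z\rangle\le1.01$ in both states, we have
\begin{equation}
0\le v_m\le\eta+0.41k.\label{vbound}
\end{equation}
The term $\eta$ matters only at long wavelengths, where it shifts both states
equally. Omitting it and using $\coth x\le1+1/x$,
\begin{align}
W^2&=\frac{3K_a\omega_a}{4\pi}\int_0^\infty v_1^2e^{-k^2/2}
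\coth\frac{\hbar\omega_q}{2k_BT}\,k^{1/2}\mathrm dk\nonumber\\
&\lesssim0.04K_a\omega_a\left(1.55+2k_BT/\hbar\omega_a\right).
\end{align}
The rate $K$ varies smoothly on the scale $\Omega_R$, so its relative
corrections are of order $(W/\Omega_R)^2$. This parameter is about 0.07 at 10
mK and 0.2 at 50 mK. A 10\% change in $K$ moves Eq.~(\ref{main}) by less than
0.01.

When decay is negligible, the inversion can be established without this
expansion. Equation (\ref{H}) is time independent, and in equilibrium with the
ripplons its state is $e^{-H/k_BT}/Z$. We take a finite periodic surface and
write the coupling as $\sum_{\mathbf q}(A_{\mathbf q}b_{\mathbf q}+
\mathrm{h.c.})$. Let $\Phi(\delta)$ be the free energy and $\Phi_0(\delta)$ its
value without coupling. Up to a constant,
\begin{equation*}
\Phi_0=-\tfrac12\hbar\delta-k_BT\ln[2\cosh(\hbar\Omega_R/2k_BT)].
\end{equation*}
The coupling has zero mean in the uncoupled state, so the Bogoliubov inequality
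gives $\Phi\le\Phi_0$. For a lower bound, expand $Z/Z_0$ in the imaginary-time
Dyson series. Each term is an electron average times a ripplon average. By
H\"older's trace inequality, the modulus of the first is at most the product of
the norms $\|A_{\mathbf q}\|$. By Wick's theorem, the second is non-negative.
The series is thus bounded by that for displaced oscillators with scalar
couplings $\|A_{\mathbf q}\|$, whose sum is $\exp(E_p/k_BT)$, where
\begin{equation*}
E_p=\sum_{\mathbf q}\frac{\|A_{\mathbf q}\|^2}{\hbar\omega_q}
=\frac{F_0^2}{4\pi\sigma}\int\max_mv_m^2\,e^{-k^2/2}\frac{\mathrm dk}{k}.
\end{equation*}
Hence $\Phi_0-E_p\le\Phi\le\Phi_0$. Since $\Phi$ is concave and
$\partial\Phi/\partial\delta=-\hbar\rho_2$, every $\delta'<\delta$ gives
\begin{equation}
\rho_2(\delta)\ge\frac{\Phi_0(\delta')-\Phi_0(\delta)-E_p}
{\hbar(\delta-\delta')}.\label{bound}
\end{equation}
Equation (\ref{vbound}) gives $E_p/h<44$ MHz for a cell of centimeter size,
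which enters only through a small term $\propto\eta^2\ln S$. At our operating
point and 10 mK, $\Phi_0/h=-764$ MHz, compared with $-377$ MHz at
$\delta'/2\pi=300$ MHz. Thus $\rho_2\ge0.78$ to all orders in the coupling of
Eq.~(\ref{H}), consistent with the value 0.95 from Eq.~(\ref{rho}) for
$\tau\to\infty$. The right side of Eq.~(\ref{bound}) tends to 1 as $\delta$
increases. The thermal limit of this driven system is therefore 1, and it is
the finite lifetime that holds $\rho_2$ below it.

The higher Rydberg states impose one further condition. For $E_z=0$ the
microwaves would ionize the excited state, so the holding field is essential.
In our scaled units, it turns the continuum near
$E_2+\hbar\omega=p^2/2\approx0.30$ into levels $j$ with a spacing
$\Delta\simeq\pi\eta/p=0.020$, or 6.4 GHz. A change in $E_z$ of less than 10\%
places the nearest of them about 2.8 GHz from resonance with either dressed
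state. Near the surface these states are Coulomb waves, with
$\Psi_j'(0)^2\simeq4\Delta$ and Laplace transform $\Psi_j'(0)L(b)$, where
$L=(b^2+p^2)^{-1}\exp[-(2/p)\arctan(p/b)]$. Their dipole length is
\begin{equation*}
z_{2j}\simeq\sqrt{2\Delta}\,\left|L''+\tfrac12L'''\right|_{b=1/2}\approx0.1,
\end{equation*}
compared with $z_{12}\approx0.56$. The drive therefore admixes them with a
probability of about $10^{-4}$. A real transition also needs a ripplon with
$k\gtrsim3.7$, so its rate is of order
$10^{-4}K_a(F_2/F_0)^2e^{-k^2/2}\sim10^2$ s$^{-1}$. These levels decay at about
$F_j/F_2\tau\sim10^5$ s$^{-1}$, and their occupancies are of order $10^{-3}$.

We have treated the electrons as independent. An in-plane Coulomb field
$E_\parallel$ makes the guiding center drift and shifts the ripplon frequency
by up to $qE_\parallel/B$. Even without positional order, the typical field at
density $n$ is only $en/4\epsilon_0$. The shift is then less than $W$ for
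$n\lesssim10^{10}$ m$^{-2}$. At this density, the Coulomb shift of
$\omega_{12}/2\pi$, scaled as $n^{3/2}$ from Ref.~\cite{Collin}, is below 1
MHz. The temperature in our formulas is that of the ripplons. Each electron
dissipates $\hbar\omega\rho_2/\tau\approx8\times10^{-17}$ W, and we have
assumed that the cell removes this heat from the surface.

These results have a direct experimental test. The photon absorption rate
$\alpha=N\rho_2/\tau$ of $N$ electrons and the image-charge signal \cite{Image}
are both proportional to $\rho_2$. At 10 mK, the absorption at
$\delta/2\pi=737$ MHz should be 1.7 times the saturation value $N/2\tau$.
Reversing the detuning gives $\rho_2=0.05$, so both signals should fall by a
factor of about 18, whereas the Bloch equations predict no change. Since
$p_->p_+$, a weak probe near $\omega-\Omega_R$ will be amplified. The process is
dissipative and does not lengthen the coherence time of a qubit. It does
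prepare and maintain the excited state without timed pulses, traps or a second
tone, using the same ripplons that broaden the line.

\begin{thebibliography}{99}
\bibitem{Grimes} C. C. Grimes, T. R. Brown, M. L. Burns and C. L. Zipfel, Phys.
Rev. B \textbf{13}, 140 (1976).
\bibitem{PD} P. M. Platzman and M. I. Dykman, Science \textbf{284}, 1967
(1999).
\bibitem{Collin} E. Collin \textit{et al.}, Phys. Rev. Lett. \textbf{89},
245301 (2002); cond-mat/0208001.
\bibitem{Hot} D. Konstantinov \textit{et al.}, Phys. Rev. Lett. \textbf{98},
235302 (2007); D. Konstantinov \textit{et al.}, arXiv:1201.5910.
\bibitem{Dahm} A. J. Dahm, J. M. Goodkind, I. Karakurt and S. Pilla, J. Low
Temp. Phys. \textbf{126}, 709 (2002).
\bibitem{KK} D. Konstantinov and K. Kono, arXiv:1303.6044.
\bibitem{Kawakami} E. Kawakami, A. Elarabi and D. Konstantinov, Phys. Rev.
Lett. \textbf{126}, 106802 (2021).
\bibitem{Monarkha} Yu. P. Monarkha, S. S. Sokolov, A. V. Smorodin and N.
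Studart, Low Temp. Phys. \textbf{36}, 565 (2010).
\bibitem{Yunusova} K. M. Yunusova \textit{et al.}, Phys. Rev. Lett.
\textbf{122}, 176802 (2019).
\bibitem{Stace} T. M. Stace, A. C. Doherty and S. D. Barrett, Phys. Rev. Lett.
\textbf{95}, 106801 (2005).
\bibitem{Glassl} M. Gl\"assl, A. M. Barth and V. M. Axt, Phys. Rev. Lett.
\textbf{110}, 147401 (2013).
\bibitem{Das} S. Das and M. Macovei, arXiv:1303.5826.
\bibitem{Quilter} J. H. Quilter \textit{et al.}, Phys. Rev. Lett. \textbf{114},
137401 (2015).
\bibitem{DPS} M. I. Dykman, P. M. Platzman and P. Seddighrad, Phys. Rev. B
\textbf{67}, 155402 (2003).
\bibitem{DP25} M. I. Dykman and J. Pollanen, arXiv:2507.04159.
\bibitem{Schuster} D. I. Schuster, A. Fragner, M. I. Dykman, S. A. Lyon and R.
J. Schoelkopf, Phys. Rev. Lett. \textbf{105}, 040503 (2010).
\bibitem{Lamb} M. I. Dykman, K. Kono, D. Konstantinov and M. J. Lea, Phys. Rev.
Lett. \textbf{119}, 256802 (2017).
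\bibitem{Note} The hydrogenic model underestimates the measured transition
frequency by about 5\%. In an experiment, $\delta$ should be measured from the
observed resonance. Throughout, $\omega$, $\delta$ and $\Omega$ are angular
frequencies.
\bibitem{Image} E. Kawakami, A. Elarabi and D. Konstantinov, Phys. Rev. Lett.
\textbf{123}, 086801 (2019).
\end{thebibliography}
\end{document}
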